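\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Transcendental vector fields and associated Nevanlinna currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh and Sibony asked whether the Nevanlinna currents of the leaves of a transcendental vector field on $\C^k$ must escape to the hyperplane at infinity. We show that the answer is no for every $k\geq2$. Our example has dense leaves, whose currents all converge to one current with full support and no mass at infinity. For $k\geq 3$ we also give an example in which the leaves are entire curves. We then prove that the answer is yes for a generic vector field, in every dimension and for all leaves.
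\end{abstract}

\section{Introduction}

Introductions to the ergodic theory of holomorphic foliations can be found in Forn\ae ss--Sibony \cite{FS2008} and Nguy\^en \cite{N2020}. The distribution of a leaf is described by its Nevanlinna currents. These are averages over large discs in the universal cover, and their cluster points are positive $dd^c$-closed currents directed by the foliation \cite{FS2005}. For polynomial vector fields a good deal is known. See Bonatti--G\'omez-Mont \cite{BG2001} for Riccati equations, and Forn\ae ss--Sibony \cite{FS2010} and Dinh--Nguy\^en--Sibony \cite{DNS2022} for foliations of $\PP^2$ with hyperbolic singularities. Dinh and Sibony \cite{DS2018} proved that for a generic polynomial vector field on $\C^2$ the currents converge to the line at infinity.

Much less is known for vector fields with entire coefficients. Problem 8.2 in the list of Dinh and Sibony \cite{DS2020} is the following. Let $Z$ be a holomorphic vector field on $\C^k$ which is not a polynomial vector field times a holomorphic function. Let a leaf be uniformized by the disc or by $\C$. \emph{Are the cluster points of its Nevanlinna currents necessarily supported by the hyperplane at infinity?} They observe that this is so when the leaf is a closed non-algebraic curve covered by the disc. Three other problems of the list, on foliations of compact K\"ahler manifolds, were recently answered by Z.~Chen \cite{C2026}.

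In this paper we answer the question. An invariant algebraic curve would give an exception of little interest, so we look for examples in which almost all leaves are counterexamples.

In section 2 we construct, for every $k\geq2$, a vector field on $\C^k$ which is not algebraic in any system of holomorphic coordinates. Outside countably many hyperplanes all its leaves are dense. Their Nevanlinna currents converge to the same closed current, which has full support and no mass at infinity (Theorem \ref{dense}). The example comes from a Fuchsian system with infinitely many poles and unitary monodromy.

In section 3 we consider leaves uniformized by $\C$. Using a lacunary cocycle of the kind introduced by Furstenberg \cite{Fu1961}, we obtain a complete vector field on $\C^k$, $k\geq3$, with two open sets of leaves. On the first no mass escapes to infinity, and on the second all of it does (Theorem \ref{entire}).

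In section 4 we show that these examples are exceptional. For a dense $G_\delta$ set of holomorphic vector fields on $\C^k$, $k\geq 2$, every directed positive $dd^c$-closed current on $\PP^k$ is supported at infinity (Theorem \ref{generic}). For these fields the answer is positive for every leaf.

\section{Construction of vector fields from Fuchsian systems}

\subsection{Preliminaries}

We write $dd^c=\frac i\pi\partial\overline\partial$. The Fubini--Study form $\omega$ of $\PP^k$ equals $dd^c\frac12\log(1+\|x\|^2)$ on $\C^k$. All currents are of bidimension $(1,1)$, and the mass of a positive current $T$ is $\langle T,\omega\rangle$.

\begin{defn}
Let $Z=\sum Z_i\,\partial/\partial x_i$ be a holomorphic vector field on $\C^k$. Its \emph{leaves} are its maximal integral curves in $\{Z\neq0\}$. We call $Z$ \emph{algebraic} if it is the product of a polynomial vector field and a holomorphic function, and \emph{transcendental} otherwise. A positive current $T$ is \emph{directed} by $Z$ if
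$$
T\wedge(Z_i\,dx_l-Z_l\,dx_i)=0\quad\text{on }\C^k,\qquad 1\leq i<l\leq k.
$$
\end{defn}

We recall the local form of such currents, see Garnett \cite{G1983} and \cite{DNS2012}. Let $T$ be positive, $dd^c$-closed and directed. In a flow box with plaques $\Delta_t$ we have
\begin{equation}\label{local}
T=\int h_t\,[\Delta_t]\,d\lambda(t),
\end{equation}
where $\lambda$ is a positive measure on a transversal and the $h_t$ are positive harmonic functions. In particular the support of $T$ is a union of leaves in $\{Z\neq0\}$.

A positive $dd^c$-closed current has no mass at points. To see this at the origin, let $\psi_\epsilon=\epsilon(\epsilon^2+\|x\|^2)^{1/2}$ and let $\chi$ be a cut-off function. The function $\psi_\epsilon$ is plurisubharmonic and tends to $0$ in $\mathcal C^1$. Since $\langle T,dd^c(\chi\psi_\epsilon)\rangle=0$, we get $\langle T,\chi\,dd^c\psi_\epsilon\rangle\to0$. But $dd^c\psi_\epsilon=\frac12dd^c\|x\|^2$ at the origin.

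\begin{defn}
Let $\phi$ be a universal covering map of a leaf, defined on the unit disc $\D$ or on $\C$. Its \emph{characteristic} and its \emph{Nevanlinna currents} are
$$
T(r)=\int\log^+\frac r{|\zeta|}\;\phi^*\omega,\qquad
\tau_r=\frac1{T(r)}\,\phi_*\Big(\log^+\frac r{|\zeta|}\Big).
$$
Limits are taken as $r\to1$ for the disc and as $r\to\infty$ for $\C$.
\end{defn}

Let $\M_r(u)$ denote the mean value of a function $u$ on the circle $|\zeta|=r$. We will often use Jensen's formula
$$
\int\log^+\frac r{|\zeta|}\;dd^cu=\M_r(u)-u(0).
$$
The next lemma is known, see \cite{FS2005,DS2018,DS2020}. We include the short proof.

\begin{lemma}\label{cluster}
For every leaf we have $T(r)\to\infty$. Each cluster point of $\tau_r$ is a positive $dd^c$-closed current of mass one on $\PP^k$. It is directed by $Z$ and supported in the closure of the leaf.
\end{lemma}

\begin{proof}
The first assertion is clear when $\phi$ is defined on $\C$. Suppose that $\phi$ is defined on $\D$ and that $T(r)$ is bounded. The coordinates of $\phi$ are then in the Nevanlinna class, so $\phi$ has a non-tangential limit in $\C^k$ at almost every point of the circle.

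Such a limit $x$ is a zero of $Z$. Otherwise the image of the end of the radius would stay in a flow box around $x$, hence in one plaque, and it would converge in the leaf. As $\phi$ is a covering map, the radius would converge in $\D$. So $Z\circ\phi$ has non-tangential limit $0$ almost everywhere. By the Lusin--Privalov uniqueness theorem $Z\circ\phi\equiv0$, a contradiction.

By Jensen's formula, $|\langle\tau_r,dd^cu\rangle|\leq2\sup|u|/T(r)$ for smooth functions $u$ on $\PP^k$. So the cluster points are $dd^c$-closed. The other properties hold for each $\tau_r$ and pass to the limit.
\end{proof}

\subsection{Systems with infinitely many poles}

Fix $k\geq2$. Let $a_j=4^j$ for $j\geq1$, and let $X=\C\setminus\{a_1,a_2,\dots\}$. Let $\gamma_j$ be the loop which goes from $0$ through the upper half plane to a point near $a_j$, turns once around $a_j$, and returns along the same path. These loops generate $\pi_1(X,0)$.

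Given $k\times k$ matrices $A_j$ with $\sum\|A_j\|<\infty$, we consider the system
\begin{equation}\label{system}
Y'=A(z)Y,\qquad A(z)=\sum_j\frac{A_j}{z-a_j},\qquad Y(0)=I.
\end{equation}
Continuation along $\gamma_j$ changes $Y$ into $YM_j$, for a constant matrix $M_j$.

\begin{lemma}\label{monodromy}
The $A_j$ can be chosen so that all $M_j$ are non-scalar elements of $SU(k)$, and $M_1,M_2$ generate a dense subgroup of $SU(k)$.
\end{lemma}

\begin{proof}
We add the poles one at a time. For the system with poles $a_1,\dots,a_N$ only, consider the holomorphic map
$$
\mathbf m_N:(A_1,\dots,A_N)\mapsto(M_1,\dots,M_N).
$$
Its differential at $0$ is $2\pi i$ times the identity. (The inversion of this map near $0$ goes back to Lappo-Danilevsky \cite{L1953}.) The pairs which generate a dense subgroup are dense in $SU(k)^2$ \cite{A1934}. So we can choose such a pair $(M_1,M_2)$ close to $(I,I)$, and a point $A^{(2)}$ with $\mathbf m_2(A^{(2)})=(M_1,M_2)$ at which $d\mathbf m_2$ is invertible. Neither matrix is scalar, since $SU(k)$ is not commutative.

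Suppose that $\mathbf m_N(A^{(N)})=(M_1,\dots,M_N)$ and that $d\mathbf m_N$ is invertible at $A^{(N)}$. The last component of $\mathbf m_{N+1}$ equals $I$ whenever $A_{N+1}=0$. At the point $(A^{(N)},0)$ its derivative with respect to $A_{N+1}$ is, by variation of constants,
$$
B\mapsto\int_{\gamma_{N+1}}Y(z)^{-1}BY(z)\,\frac{dz}{z-a_{N+1}}=2\pi i\,Y(a_{N+1})^{-1}BY(a_{N+1}).
$$
Hence $d\mathbf m_{N+1}$ is block triangular and invertible at this point. Choose a non-scalar $M_{N+1}\in SU(k)$ very close to $I$. The inverse function theorem gives a point $A^{(N+1)}$ with
$$
\mathbf m_{N+1}(A^{(N+1)})=(M_1,\dots,M_{N+1}),\qquad\|A^{(N+1)}-(A^{(N)},0)\|_{\ell^1}\leq2^{-N},
$$
at which $d\mathbf m_{N+1}$ is invertible.

The sequences $A^{(N)}$, completed by zeros, converge in $\ell^1$. The coefficients of the systems then converge locally uniformly on $X$. So the limit system has monodromy $M_j$ along $\gamma_j$.
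\end{proof}

We fix such a system. No $A_j$ is scalar, because a scalar residue would give a scalar $M_j$. Let $Q=\PP^{k-1}$. The graphs of the maps $z\mapsto[Y(z)c]$, $c\in\C^k\setminus\{0\}$, define a foliation $\mathcal G$ of $X\times Q$. Since $SU(k)$ acts transitively on $Q$, every leaf of $\mathcal G$ is dense.

Let $e$ be a unit vector in $\C^k$, and complete it to an orthonormal basis. We write vectors in this basis as $y=(y_0,y')$, so that $y_0=\langle y,e\rangle$. Then $w=y'/y_0$ identifies $Q_e=\{y_0\neq0\}$ with $\C^{k-1}$. Let $F(z)=\prod_j(1-z/a_j)$. On $\C^k=\C\times Q_e$ we define
$$
Z_e=F(z)\Big(\frac\partial{\partial z}+\big((A(z)y)'-(A(z)y)_0\,w\big)\cdot\frac\partial{\partial w}\Big),\qquad y=(1,w).
$$
This vector field is holomorphic on $\C^k$, and it is tangent to the hyperplanes $\{z=a_j\}$. We call a leaf \emph{horizontal} if it does not lie in one of these hyperplanes. A horizontal leaf is a leaf of $\mathcal G$ from which the discrete subset $\{y_0=0\}$ has been removed. So it is dense in $\C^k$. It is covered by $\D$, because $z$ is non-constant on it and omits the $a_j$.

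\begin{prop}\label{transc}
For almost every $e$ the vector field $Z_e$ is transcendental, and so is its image under any holomorphic automorphism of $\C^k$.
\end{prop}

\begin{proof}
The zeros of $Z_e$ lie in the hyperplanes $\{z=a_j\}$. On $\{z=a_j\}$ they are the eigenlines of $A_j$ that belong to $Q_e$. Since $A_j$ is not scalar, the zero set has codimension at least two. For almost every $e$, each $A_j$ has an eigenline in $Q_e$, so the zero set has infinitely many connected components. Both properties are invariant under automorphisms.

Suppose that a vector field with these two properties is of the form $gZ_0$ with $Z_0$ polynomial. Then $g$ has no zeros, by the first property. The zero set is therefore algebraic, which contradicts the second.
\end{proof}

\subsection{Ergodic properties}

\begin{thm}\label{dense}
Let $k\geq2$. For almost every $e$, the transcendental vector field $Z_e$ on $\C^k$ has the following properties.
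\begin{itemize}
\item[(a)] Every horizontal leaf is dense in $\C^k$.
\item[(b)] There is a positive closed current $T$ of mass one on $\PP^k$ such that $\tau_r\to T$ for every horizontal leaf and every choice of the covering map.
\item[(c)] The support of $T$ is $\PP^k$, and $T$ has no mass on any proper algebraic subset. In particular it has no mass at infinity.
\end{itemize}
\end{thm}

We have already seen (a). For (b) and (c) we will identify the limit on $X\times Q$, and then show by a count of masses that nothing is lost. The count rests on a growth estimate, which we establish first.

Let $\nu$ be the unitarily invariant probability measure on the unit sphere of $\C^k$, and also its image on $Q$. Over a disc in $X$ we put
$$
T_0=\int\big[\text{graph of }z\mapsto[Y(z)c]\,\big]\,d\nu(c),\qquad v(z)=\int\log\|Y(z)c\|\,d\nu(c).
$$
The monodromy is unitary, so these definitions do not depend on the branch of $Y$. The current $T_0$ is a smooth, closed, nowhere vanishing positive form on $X\times Q$. The function $v$ is smooth and subharmonic on $X$. Let $\omega_1$ and $\omega_2$ be the Fubini--Study forms of the two factors of $\PP^1\times Q$, and let $\mu=dd^cv$. Then
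\begin{equation}\label{masses}
\int_{X\times Q}T_0\wedge\omega_1=1,\qquad\int_{X\times Q}T_0\wedge\omega_2=\mu(X)=:\Theta .
\end{equation}

Now let $e$ be arbitrary, and let $\phi:\D\to\C^k$ be a covering map of a horizontal leaf of $Z_e$. Continuing $Y$ along the first coordinate of $\phi$, we can write
$$
\phi(\zeta)=(z(\zeta),[y(\zeta)]),\qquad y(\zeta)=Y(z(\zeta))c,\qquad\|c\|=1.
$$
Let $T_1(r)$ be defined like $T(r)$, with $\omega_1$ in place of $\omega$.

\begin{lemma}\label{growth}
The number $\Theta$ is finite. Moreover
$$
\M_r(\log\|y\|)\leq\Theta\,T_1(r)+O(1)\quad\text{and}\quad T(r)\leq(1+\Theta)\,T_1(r)+O(1).
$$
\end{lemma}

\begin{proof}
Let $S=\sum\|A_j\|$. From (\ref{system}) we get $|\nabla v|\leq\|A(z)\|$. On the circle $|z|=2\cdot4^m$ we have $|z-a_j|\geq|z|/2$ for all $j$, so $\|A(z)\|\leq2S/|z|$. On a circle of small radius $\delta$ about $a_j$ we have $\|A(z)\|\leq\|A_j\|/\delta+O(1)$. Apply Green's formula to the disc $|z|<2\cdot4^m$ with small discs about the poles removed. Letting $\delta\to0$ and $m\to\infty$, we obtain $\Theta\leq3S$.

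Let $c_0$ be a unit vector with $\|Y(z)c_0\|=\|Y(z)\|$. Then $\|Y(z)c\|\geq\|Y(z)\|\,|\langle c,c_0\rangle|$ for all $c$. Integrating the logarithm with respect to $\nu$, we find
$$
\log\|Y(z)\|\leq v(z)+C,
$$
where $C$ depends only on $k$. Since $z(\zeta)$ takes its values in $X$, Jensen's formula gives
$$
\M_r(\log\|y\|)\leq\M_r(v\circ z)+C=\int_XN(r,a)\,d\mu(a)+O(1).
$$
Here $N(r,a)=\sum_{z(\zeta)=a}\log^+(r/|\zeta|)$ is the usual counting function. Let $d\leq1$ be the chordal distance on $\PP^1$. The first main theorem, in the form of Ahlfors and Shimizu, gives
$$
N(r,a)\leq T_1(r)-\log d(z(0),a).
$$
The last term is $\mu$-integrable, because $\mu$ is finite and is smooth near $z(0)$. This proves the first inequality.

On $\C\times Q_e$ the form $\omega$ coincides with
$$
\omega_e:=dd^c\tfrac12\log\big(\|y\|^2+|z|^2|\langle y,e\rangle|^2\big).
$$
The expression under the logarithm is at most $\|y\|^2(1+|z|^2)$. Hence $T(r)\leq T_1(r)+\M_r(\log\|y\|)+O(1)$, and the second inequality follows.
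\end{proof}

By Lemmas \ref{cluster} and \ref{growth} we have $T_1(r)\to\infty$. On $\PP^1\times Q$ we consider the currents
$$
\sigma_r=\frac1{T_1(r)}\,\phi_*\Big(\log^+\frac r{|\zeta|}\Big).
$$

\begin{lemma}\label{limit}
The currents $\sigma_r$ converge to $T_0$ on $X\times Q$.
\end{lemma}

\begin{proof}
We have $\langle\sigma_r,\omega_1\rangle=1$, and $\langle\sigma_r,\omega_2\rangle$ is bounded by Lemma \ref{growth}. Let $\sigma$ be a cluster point. As in Lemma \ref{cluster}, it is positive and $dd^c$-closed, and it is directed by $\mathcal G$ on $X\times Q$. Its projection to $\PP^1$ is a harmonic distribution whose integral against $\omega_1$ is one. So this projection is the constant function $1$.

Over a disc $U\subset X$ choose a branch of $Y$, and use the coordinates $(z,[c])\mapsto(z,[Y(z)c])$, in which the plaques are $U\times\{[c]\}$. For a smooth function $g$ on $Q$, define a distribution $u_g$ on $U$ by
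$$
\langle u_g,\beta\rangle=\langle\sigma,g\,\beta\rangle,
$$
where $\beta$ is a test $2$-form on $U$. Since $\sigma$ is directed, it is determined over $U$ by the $u_g$. For a test function $\psi$ on $U$ we have
$$
\langle\sigma,g\,dd^c\psi\rangle=\langle\sigma,dd^c(g\psi)\rangle=0,
$$
so $u_g$ is harmonic. Since $u_1=1$ and $\sigma$ is positive, $|u_g|\leq\sup|g|$.

Let $W$ be a finite dimensional $SU(k)$-invariant space of smooth functions on $Q$ containing the constants. Let $g_1,\dots,g_m$ be a basis of $W$ which is orthonormal in $L^2(\nu)$. A change of the branch of $Y$ multiplies the vector $(u_{g_1},\dots,u_{g_m})$ by a constant unitary matrix. So $\sum|u_{g_i}|^2$ is a well defined bounded subharmonic function on $X$. It extends across the points $a_j$, and hence it is constant. Its Laplacian is $2\sum|\nabla u_{g_i}|^2$, so each $u_{g_i}$ is constant.

It follows that the linear form $g\mapsto u_g$ on $W$ is invariant under the monodromy group, and by density under $SU(k)$. Averaging over $SU(k)$ gives $u_g=\int g\,d\nu$. The union of the spaces $W$ is dense in $\mathcal C(Q)$, so this holds for all $g$. Hence $\sigma=T_0$ over $U$.
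\end{proof}

\emph{Proof of Theorem \ref{dense}:}
The form $\omega_e$ is smooth and semipositive on $\C\times Q$. Put
$$
m(e)=\int_{X\times Q}T_0\wedge\omega_e=\int_{X\times Q_e}T_0\wedge\omega .
$$
The integral of $\omega_e$ against $\sigma_r$ is $T(r)/T_1(r)$. So Lemmas \ref{growth} and \ref{limit} give, for every $e$ and every horizontal leaf of $Z_e$,
\begin{equation}\label{squeeze}
m(e)\leq\liminf_{r\to1}\frac{T(r)}{T_1(r)}\leq\limsup_{r\to1}\frac{T(r)}{T_1(r)}\leq1+\Theta .
\end{equation}

We now average over $e$. We have $\int\omega_e\,d\nu(e)=\omega_2+dd^c\rho$, where
$$
\rho(z)=\int\tfrac12\log\big(1+|z|^2|\langle y,e\rangle|^2\big)\,d\nu(e)
$$
does not depend on the unit vector $y$. The function $\rho$ is smooth and subharmonic on $\C$, and $\rho=\log|z|+O(1)$ at infinity. So $dd^c\rho$ has mass one. By (\ref{masses}),
$$
\int m(e)\,d\nu(e)=\Theta+1.
$$
Together with (\ref{squeeze}) this shows that $m(e)=1+\Theta$ for almost every $e$. Fix such an $e$, for which Proposition \ref{transc} also holds.

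For every horizontal leaf, (\ref{squeeze}) now gives $T(r)/T_1(r)\to1+\Theta$. Hence $\tau_r\to T_0/(1+\Theta)$ on the open subset $X\times Q_e$ of $\PP^k$, and this limit has mass one. A cluster point of $\tau_r$ on $\PP^k$ also has mass one, so it has no mass outside $X\times Q_e$. Therefore $\tau_r$ converges to the extension $T$ of $T_0/(1+\Theta)$ by zero.

The current $T$ is closed by the Skoda--El Mir theorem \cite[III.2]{D}, applied first across the hyperplanes $\{z=a_j\}$ and then across the hyperplane at infinity. Finally (c) holds because $T_0$ is a smooth nowhere vanishing form.
$\hfill\square$

\section{Furstenberg vector fields}

The leaves in the previous section are covered by the disc. We now turn to entire leaves. Furstenberg \cite{Fu1961} used lacunary series to construct a cocycle over a Liouville rotation which is much more regular than the solution of its cohomological equation. Forn\ae ss, Sibony and Wold \cite{FSW2011} showed that the cocycle can be taken holomorphic on $\C^*$. We use a version in two variables. The cocycle is entire, while the solution converges only on a Reinhardt domain.

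Let $q_1=2$ and $q_{j+1}=q_j^{\,q_j+2}$, and put
$$
\alpha=\sum_{i\geq1}\frac1{q_i},\qquad p_j=q_j\sum_{i\leq j}\frac1{q_i},\qquad\epsilon_j=\alpha q_j-p_j.
$$
The $p_j$ are integers with $0<p_j\leq q_j$, and
\begin{equation}\label{small}
\frac1{q_{j+1}}\leq\epsilon_j\leq\frac{2q_j}{q_{j+1}}\leq q_j^{-q_j}\leq\frac14 .
\end{equation}
In particular $\alpha$ is irrational, and $\frac12<\alpha<1$. By (\ref{small}) the series
$$
h(x,y)=\sum_j\epsilon_j\,x^{p_j}y^{q_j}
$$
defines an entire function. On $\C^3$ we consider
$$
Z=x\frac\partial{\partial x}-\alpha y\frac\partial{\partial y}+h(x,y)\frac\partial{\partial w}.
$$
For $k>3$ we regard $Z$ as a vector field on $\C^3\times\C^{k-3}$. It is transcendental, since $h/x$ is not a rational function. The function $\kappa=|x|^\alpha|y|$ is constant on leaves.

\begin{thm}\label{entire}
Let $k\geq3$. The vector field $Z$ on $\C^k$ is complete, and its leaves in $\{\kappa>0\}$ are isomorphic to $\C$.
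\begin{itemize}
\item[(a)] For a leaf with $0<\kappa<1$, no cluster point of $\tau_r$ has mass at infinity.
\item[(b)] For a leaf with $\kappa>1$, every cluster point of $\tau_r$ is supported at infinity.
\end{itemize}
\end{thm}

\begin{proof}
The last $k-3$ coordinates are constant on leaves, and we omit them. The solution through $(x_0,y_0,w_0)$ is
$$
\phi(t)=\big(x_0e^t,\;y_0e^{-\alpha t},\;w(t)\big),\qquad w(t)=w_0+\sum_jm_j\big(1-e^{-\epsilon_jt}\big),
$$
where $m_j=x_0^{p_j}y_0^{q_j}$. The series converges for all $t\in\C$, by (\ref{small}). If $x_0y_0\neq0$ then $\phi$ is injective, because $\alpha$ is irrational, and
$$
|m_j|=\kappa^{q_j}|x_0|^{-\epsilon_j}.
$$
Every covering map of the leaf is of this form, after a linear change of the variable. Such a change only rescales $r$.

Suppose that $0<\kappa<1$. Then $\sum|m_j|<\infty$, and so $|w(t)|\leq Ce^{|\re t|/4}$. Hence $\phi$ is bounded on vertical strips. In $\PP^k$, the point $\phi(t)$ tends to the point at infinity of the $x$-axis as $\re t\to+\infty$, and to that of the $y$-axis as $\re t\to-\infty$, uniformly in $\im t$. So the closure of the leaf meets the hyperplane at infinity in only two points. The cluster points are supported in this closure and have no mass at points. This proves (a).

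Suppose that $\kappa>1$. Fix $R>0$ and let $E=\{t:\|\phi(t)\|\leq R\}$. This set lies in a strip $|\re t|\leq s$. We claim that
\begin{equation}\label{area}
\operatorname{area}\big(E\cap\{|t|\leq r\}\big)=o(r)\qquad\text{as }r\to\infty.
\end{equation}

Let $I$ be a vertical segment of length $2\pi/\epsilon_j$ in the strip. The following estimates are uniform in $I$, as $j\to\infty$. The terms of $w$ of index $i<j$ have a sum bounded on $I$ by $C\sum_{i<j}|m_i|=o(|m_j|)$. The sum of the terms of index $i>j$ varies along $I$ by at most
$$
\frac C{\epsilon_j}\sum_{i>j}\epsilon_i|m_i|\leq C'q_{j+1}\sum_{i>j}\Big(\frac\kappa{q_i}\Big)^{q_i}=o(1).
$$
So there is a constant $c_I$ such that, on $I$,
$$
w(t)=c_I-m_je^{-\epsilon_jt}+o(|m_j|).
$$
As $t$ runs through $I$, the point $m_je^{-\epsilon_jt}$ goes once, at constant speed, around a circle of radius at least $e^{-s}|m_j|$. For $t\in E$ it lies in a disc of radius $o(|m_j|)$ about $c_I$. Hence $E$ occupies a proportion at most $\delta_j$ of $I$, where $\delta_j\to0$. Cutting the vertical lines into such segments, we see that the left side of (\ref{area}) is at most $4s\delta_jr+O_j(1)$ for every $j$. This proves the claim.

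On $E$ the derivative $\phi'=Z\circ\phi$ is bounded. So (\ref{area}) gives
$$
\int_E\log^+\frac r{|t|}\;\phi^*\omega\leq C\int_0^r\operatorname{area}\big(E\cap\{|t|\leq\varrho\}\big)\frac{d\varrho}\varrho=o(r).
$$
On the other hand $T(r)\geq\M_r(\log^+|x_0e^t|)-O(1)\geq r/\pi-O(1)$. Therefore the mass of $\tau_r$ in the ball of radius $R$ tends to zero. This proves (b).
\end{proof}

\begin{remark}
In dimension two our counterexample has leaves covered by the disc. We do not know whether one exists in $\C^2$ with a non-algebraic leaf covered by $\C$.
\end{remark}

\section{Generic vector fields}

Let $\mathcal X$ be the Fr\'echet space of holomorphic vector fields on $\C^k$, $k\geq2$, with the topology of locally uniform convergence.

\begin{thm}\label{generic}
There is a dense $G_\delta$ subset of $\mathcal X$ whose elements $Z$ have the following property. Every positive $dd^c$-closed current on $\PP^k$ directed by $Z$ is supported by the hyperplane at infinity. In particular this holds for all cluster points of the Nevanlinna currents of all leaves of $Z$.
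\end{thm}

The idea is to move a given vector field by a shear of high degree. A directed current which crosses the place where the shear starts to act acquires a large mass. Two lemmas will exclude the currents which do not cross it. The first is a Liouville property.

\begin{lemma}\label{liouville}
Let $T$ be a positive $dd^c$-closed current on $\C^k$ with $\int T\wedge\omega<\infty$. If $x_1$ is bounded on the support of $T$, then $T\wedge dd^c|x_1|^2=0$.
\end{lemma}

\begin{proof}
Let $\ell=\frac12\log(1+\|x\|^2)$ and $\gamma=\frac i\pi\partial\ell\wedge\overline\partial\ell$, so that $dd^c\psi(\ell)=\psi'(\ell)\,\omega+\psi''(\ell)\,\gamma$. Choose a smooth convex function $\psi$ on $[0,\infty)$, vanishing on $[3n,\infty)$, with $-1\leq\psi'\leq0$ and with $\psi''\geq1/(2n)$ on $[n,2n]$. Since $\langle T,dd^c\psi(\ell)\rangle=0$, we get
$$
\int_{\{n\leq\ell\leq2n\}}T\wedge\gamma\leq2n\int T\wedge\omega .
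$$
Let $\chi=\chi_0(\ell/n)$, where $\chi_0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By this estimate, the measures $T\wedge dd^c(\chi^2)$ and $T\wedge i\partial\chi\wedge\overline\partial\chi$ have total variation $O(1/n)$.

Put $J_n=\int\chi^2\,T\wedge dd^c|x_1|^2$. Expand the identity $\langle T,dd^c(\chi^2|x_1|^2)\rangle=0$, and apply the Cauchy--Schwarz inequality to the mixed terms. As $x_1$ is bounded on the support, we obtain
$$
J_n\leq\frac Cn+C\sqrt{\frac{J_n}n}.
$$
So $J_n\to0$, which proves the lemma.
\end{proof}

\begin{lemma}\label{transversal}
The vector fields which have a discrete zero set, and no leaf on which $x_1$ is constant, are dense in $\mathcal X$.
\end{lemma}

\begin{proof}
Fix $Z_0\in\mathcal X$, and consider $Z=Z_0+P$ with $P$ in the space $\mathcal P$ of polynomial vector fields of degree at most $k$. By Sard's theorem the zeros of $Z$ are isolated for almost every $P$.

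Regard $Z$ as a derivation, and let $\Sigma\subset\C^k\times\mathcal P$ be defined by
$$
Z(x)\neq0,\qquad(Z^mx_1)(x)=0\quad\text{for }m=1,\dots,k+1.
$$
At a point of $\Sigma$, vary $P$ in the direction $f\,\partial/\partial x_1$, where $f$ is a homogeneous polynomial of degree $m-1$ centered at $x$. To first order this does not change $(Z^{l}x_1)(x)$ for $l<m$. It changes $(Z^mx_1)(x)$ by $(Z^{m-1}f)(x)$, which is arbitrary because $Z(x)\neq0$. So the $k+1$ equations have independent differentials, and $\Sigma$ is a manifold of dimension $\dim\mathcal P-1$, or is empty. Its projection to $\mathcal P$ has measure zero. For $P$ outside this projection, $x_1$ is not constant on any leaf.
\end{proof}

\emph{Proof of Theorem \ref{generic}:}
For $j\geq1$ let $\mathcal E_j$ be the set of $Z\in\mathcal X$ which direct a positive $dd^c$-closed current of mass one on $\PP^k$ having mass at least $1/j$ on the closed ball $\{\|x\|\leq j\}$. All these conditions pass to weak limits, so $\mathcal E_j$ is closed. By Baire's theorem and Lemma \ref{cluster}, it is enough to show that $\mathcal E_j$ has empty interior.

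Let $\mathcal U$ be a nonempty open subset of $\mathcal X$, and choose $Z\in\mathcal U$ as in Lemma \ref{transversal}. Choose $R>j$ such that $Z$ has no zero with $|x_1|=R$. Put $V=\{|x_1|<R\}$ and
$$
\Phi_N(x)=\big(x_1,\;x_2+(x_1/R)^N,\;x_3,\dots,x_k\big),\qquad Z_N=(\Phi_N)_*Z.
$$
The automorphisms $\Phi_N$ converge to the identity on $V$, so $Z_N\to Z$ locally uniformly on $V$. If $R$ was chosen large enough, then $Z_N\in\mathcal U$ for large $N$. We will show that $Z_N\notin\mathcal E_j$ for large $N$.

Suppose that this fails along a subsequence, and let $S_N$ be corresponding currents of mass one. We may assume that $S_N\to S$ on $\PP^k$. The currents $T_N=\Phi_N^*S_N$ on $\C^k$ are positive, $dd^c$-closed and directed by $Z$, and they converge to $S$ on $V$. They satisfy
\begin{equation}\label{bound}
\int_{\C^k}T_N\wedge dd^cu_N\leq1,\qquad u_N=\tfrac12\log\big(1+\|\Phi_N\|^2\big).
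\end{equation}
On each compact subset of $\C^k$ we have, uniformly in $N$,
\begin{equation}\label{shear}
u_N=N\log^+|x_1/R|+O(1).
\end{equation}

Let $p\in\partial V$. Take a flow box of $Z$ around $p$, with plaques $\Delta_t=\D\times\{t\}$ and $p=(0,0)$. Let $\chi\geq0$ be a test function on $\D$ with $\chi(0)>0$. The function $x_1$ is not constant on $\Delta_0$, so $\log^+|x_1/R|$ is not harmonic in any neighborhood of $p$ in $\Delta_0$. Hence
$$
\int_{\Delta_t}\chi\,dd^c\log^+|x_1/R|
$$
is positive for $t=0$. It depends continuously on $t$, as one sees by integrating by parts. By (\ref{shear}) there is $c>0$ such that $\int_{\Delta_t}\chi\,dd^cu_N\geq cN$ for all small $t$ and all large $N$.

Write $T_N=\int h_{N,t}[\Delta_t]\,d\lambda_N(t)$ as in (\ref{local}). By Harnack's inequality, $h_{N,t}$ is comparable to $h_{N,t}(0)$ on each compact subset of $\D$, with constants independent of $N$ and $t$. So (\ref{bound}) shows that
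$$
\int_{\{t\text{ small}\}}h_{N,t}(0)\,d\lambda_N(t)=O(1/N).
$$
Thus $T_N\to0$ in a neighborhood of $p$, and $S$ vanishes on the part of this neighborhood that lies in $V$.

This holds at every $p\in\partial V$. So the restriction of $S$ to $V$, extended by zero, is a positive $dd^c$-closed current $T$ on $\C^k$. It is directed by $Z$, it satisfies $\int T\wedge\omega\leq1$, and its support lies in $V$. It is not zero, because it has mass at least $1/j$ on $\{\|x\|\leq j\}$.

By Lemma \ref{liouville} we have $T\wedge dd^c|x_1|^2=0$. But $x_1$ is non-constant on every plaque, so (\ref{local}) shows that $T$ vanishes on $\{Z\neq0\}$. The zero set of $Z$ is discrete and $T$ has no mass at points. Hence $T=0$, a contradiction.
$\hfill\square$

\begin{remark}
For $k\geq3$ the vector fields with a non-algebraic leaf whose currents do not escape to infinity are dense in $\mathcal X$. So the set in Theorem \ref{generic} cannot be open. Indeed, let $Z_0\in\mathcal X$ and let $R$ be large. Let $Z'$ be the vector field of Theorem \ref{dense} in the variables $x_2,\dots,x_k$. The vector fields $Z_0+(x_1/R)^N(Z'-Z_0)$ converge to $Z_0$ on $\{|x_1|<R\}$, and they coincide with $Z'$ on the invariant hyperplane $\{x_1=R\}$.
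\end{remark}

\end{document}
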